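\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Spherical Distributions of $m+2$ Points with Locally Maximal Distance Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Shao proved by computer that the triangular bipyramid maximizes the sum of mutual distances of 5 points on $S^2$. We determine all \emph{local} maxima of the distance sum of $m+2$ points on $S^{m-1}$, in every dimension. They are exactly the unions of two orthogonal regular simplices with $k$ and $l$ vertices, where $2\le l\le k\le 5l-2$. We obtain the corresponding list for the sum of $\lambda$-th powers of distances for every $0<\lambda<2$, and show that every stationary configuration spanning $\mathbb R^m$ consists of two or three regular simplices. The proofs use no computer. We also show that for $2m$ points there are local maxima of a different kind, coming from finite projective planes.
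\end{abstract}

\section{Introduction}

The question of how to spread points over a sphere goes back to Thomson's model of the atom. One standard version is the following. For points $X=(x_1,\dots,x_n)$ on the unit sphere $S^{m-1}\subset\mathbb R^m$ and $\lambda>0$, put
\[
V(X,m,\lambda)=\sum_{i<j}|x_i-x_j|^\lambda,\qquad V_2(n,m,\lambda)=\max_X V(X,m,\lambda).
\]
We take $0<\lambda<2$ throughout. At $\lambda=2$ every configuration with centroid $0$ is optimal, and the limit $\lambda\to0$ gives the logarithmic energy.

L. Fejes T\'oth \cite{FT} settled the cases $m=2$ and $n=m+1$ for $\lambda=1$. J. Berman and K. Hanes \cite{BH} gave a necessary condition for a maximum and computed candidates on $S^2$. H. Cohn and A. Kumar \cite{CK} proved the optimality of a list of configurations, including the cross polytope, for a large class of potentials. X. Hou and J. Shao \cite{HS} proved by interval arithmetic that $V_2(5,3,1)$ is attained only by the triangular bipyramid, and R. E. Schwartz \cite{Sch} extended this, also by computer, to a range of exponents containing $0<\lambda<2$. L. Kryvonos, L. Liehr and M. A. Taylor \cite{KLT} recently solved the eight-point problem on $S^2$ with computer assistance. Bounds in growing dimension are given in \cite{BBS}, and local optima are studied numerically in \cite{Bal}.

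The work closest to ours is that of P. D. Dragnev and O. R. Musin \cite{DM}. Extending \cite{DLT}, they classified the stationary configurations of $m+2$ points spanning $\mathbb R^m$ for the logarithmic energy. They proved that the local optima are the unions of two orthogonal regular simplices, and asked what happens for power potentials. Their argument uses that every logarithmic stationary configuration has centroid $0$, which is false for $\lambda>0$.

In this paper we find all local maxima of $V$ for $n=m+2$, for all $m$ and all $0<\lambda<2$. In contrast with the logarithmic case, two orthogonal simplices form a local maximum only when their sizes are comparable. For five points the bipyramid is the only local maximum, which contains the theorem of \cite{HS}. We also disprove the natural extension that every local maximum with $n\le 2m$ is an orthogonal union of regular simplices.

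The idea of the proof is as follows. First, by a rank argument as in \cite{DM}, we attach two real numbers to each point of a stationary configuration. Next, we play two convexity inequalities against each other to show that at most three different pairs of numbers occur. Finally, we decide which of the remaining configurations admit a direction of ascent.

\section{Mathematical descriptions of the problem}

\subsection{Stationary condition and Hessian}

Put
\[
b=1-\frac\lambda2\in(0,1),\qquad \gamma=\frac1b>1,\qquad D_{ij}=1-x_i\cdot x_j .
\]
Then $V$ is a positive multiple of $F=\frac1{1-b}\sum_{i<j}D_{ij}^{1-b}$. We regard $X$ as the $n\times m$ matrix with rows $x_i$, and call it \emph{spanning} if it has rank $m$. For distinct points define the symmetric matrix $\Omega$ by
\[
\Omega_{ij}=D_{ij}^{-b}\quad(i\ne j),\qquad \Omega_{ii}=-\sum_{j\ne i}\Omega_{ij}\,x_i\cdot x_j .
\]
A configuration of distinct points is \emph{stationary} if the gradient of $F$ vanishes, that is, if $\Omega X=0$.

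Let $X$ be stationary, let $y_i\perp x_i$, and put $\delta=XY^T+YX^T$. Replacing $x_i$ by $(x_i+\epsilon y_i)/|x_i+\epsilon y_i|$ changes $F$ by $-\frac12\epsilon^2Q+O(\epsilon^3)$, where
\begin{equation}\label{Q0}
Q=b\sum_{i<j}D_{ij}^{-b-1}\delta_{ij}^2+\sum_{i,j}\Omega_{ij}\,y_i\cdot y_j .
\end{equation}
Suppose $X$ is also spanning. Let $G=XX^T$, let $G^+$ be its pseudoinverse, and let $\Pi$ be the orthogonal projection onto $\ker G$. The matrices $\delta$ that occur are the symmetric ones with zero diagonal and $\Pi\delta\Pi=0$: for such a matrix take $Y=\frac12(I+\Pi)\delta G^+X$. We call them \emph{admissible}. Since $\Omega X=0$ and $X^TG^+X=I$,
\begin{equation}\label{Q}
Q=b\sum_{i<j}D_{ij}^{-b-1}\delta_{ij}^2+\tr(\Omega\,\delta\,G^+\delta).
\end{equation}
Only infinitesimal rotations give $\delta=0$. So $X$ is a strict local maximum, up to rotations, if $Q>0$ for all admissible $\delta\ne0$. It is not a local maximum if $Q<0$ for some $\delta$.

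\subsection{Bipyramid and three-layer distributions}

For $k,l\ge2$ with $k+l=m+2$, the \emph{bipyramid} $B_{k,l}$ consists of two regular simplices with $k$ and $l$ vertices, centered at $0$ and lying in orthogonal subspaces. Thus $B_{3,2}$ is the triangular bipyramid. We have
\begin{equation}\label{value}
V(B_{k,l},m,\lambda)=2^{-b}\Big(k^2\big(1-\tfrac1k\big)^b+l^2\big(1-\tfrac1l\big)^b+2kl\Big).
\end{equation}
Put $\Gamma(2,l)=\infty$, and for $k\ge3$ put
\[
\Gamma(k,l)=\Big(1-\frac1k\Big)^b\Big(1+\frac b{k-2}\Big)\bigg(\Big(1-\frac1l\Big)^b+\frac{bk}{(k-1)l}\bigg).
\]

A \emph{three-layer distribution} is a union of three regular simplices, single points being allowed, such that their direction spaces are mutually orthogonal and their centroids lie on a line through $0$ orthogonal to all three spaces. An example is the square pyramid, whose layers are the apex and the two diagonals of the base.

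\subsection{Statement of the results}

\begin{theorem}\label{main}
Let $m\ge2$, $n=m+2$ and $0<\lambda<2$.
\begin{enumerate}
\item[(a)] Every spanning stationary configuration is a bipyramid or a three-layer distribution.
\item[(b)] Up to congruence, the local maxima of $V$ are exactly the bipyramids $B_{k,l}$ with $k\ge l\ge 2$ and $\Gamma(k,l)>1$. All of them are strict up to rotations. For $\lambda=1$ the condition $\Gamma(k,l)>1$ is equivalent to $k\le5l-2$.
\item[(c)] $V_2(m+2,m,\lambda)$ is given by \eqref{value} with $k=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$, and is attained only by this bipyramid.
\end{enumerate}
\end{theorem}

For $m=3$ and $\lambda=1$, part (c) gives the value $3\sqrt3+6\sqrt2+2$ of \cite{HS}.

\begin{theorem}\label{planes}
Let $0<\lambda<2$. For every sufficiently large prime power $q$ and $m=q^2+q+1$, there is a configuration of $2m$ points on $S^{m-1}$ which is a strict local maximum of $V$ up to rotations and has some positive inner products. In particular it is not an orthogonal union of regular simplices centered at $0$.
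\end{theorem}

We proceed in the following steps.
\begin{enumerate}
\item Restrict the stationary configurations to two or three layers (\S\ref{restr}).
\item Prove that bipyramids with $\Gamma>1$ are local maxima (\S\ref{bip}).
\item Exclude pyramids, and bipyramids with $\Gamma\le1$ (\S\ref{pyr}).
\item Exclude the other three-layer distributions (\S\ref{other}).
\item Construct the configurations of Theorem \ref{planes} (\S\ref{more}).
\end{enumerate}

\section{Restricted conditions}\label{restr}

In \S\S\ref{restr}--\ref{other} we have $n=m+2$.

\subsection{Some results}

\begin{proposition}\label{span}
If $X$ is stationary, then $\Omega$ is not positive semidefinite. Every local maximum consists of distinct points, and is stationary and spanning.
\end{proposition}

\begin{proof}
We use the two-point perturbation of \cite{DM}. Take the inner product of $\sum_j(\Omega_{ij}-\Omega_{cj})x_j=0$ with $x_i-x_c$. This gives
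\[
(\Omega_{ii}+\Omega_{cc}-2\Omega_{ic})D_{ic}=\sum_{j\ne i,c}(D_{ij}^{-b}-D_{cj}^{-b})(D_{ij}-D_{cj})\le0 .
\]
The inequality is strict for some $i\ne c$, since $\mathbb R^m$ contains no $m+2$ equidistant points. This proves the first claim. If a unit vector $e$ is orthogonal to all the points, take $y_i=e$, $y_c=-e$ and all other $y_j=0$. Then \eqref{Q0} gives $Q<0$.

Finally, suppose two points coincide, and move one of them by angles $\pm\epsilon$ along a great circle. The two changes of $V$ have sum at least $\epsilon^\lambda-O(\epsilon^2)$, which is positive for small $\epsilon>0$.
\end{proof}

From now on $X$ is spanning and stationary. The vector $r=\Omega\mathbf1$ has entries $\sum_{j\ne i}D_{ij}^{1-b}>0$ and is orthogonal to the columns of $X$. Hence $\mathbf 1$ is not in their span. Put $p=r/\sqrt{r\cdot\mathbf1}$. The matrix $\Omega-pp^T$ annihilates $\mathbf1$ and the columns of $X$, so it has rank at most one. By Proposition \ref{span} there is $q\ne0$, determined up to sign, with
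\begin{equation}\label{pq}
\Omega=pp^T-qq^T,\qquad \sum q_i=0,\qquad \sum p_ix_i=\sum q_ix_i=0 .
\end{equation}
Put
\[
z_i=\frac{q_i}{p_i},\quad w_i=p_i^{1-\gamma},\quad v_i=w_iz_i,\quad C=\sum p_i,\quad K(x)=(1-x)^{-\gamma}.
\]
For $i\ne j$ we have $z_iz_j<1$ and $D_{ij}=(p_ip_j)^{-\gamma}K(z_iz_j)$. By \eqref{pq}, $\sum_jq_jD_{ij}=0$ and $\sum_jp_jD_{ij}=C$, that is,
\begin{align}
\sum_{j\ne i}v_jK(z_iz_j)&=0,\label{E1}\\
\sum_{j\ne i}w_jK(z_iz_j)&=Cp_i^\gamma.\label{E2}
\end{align}
Both signs occur among the $z_i$, and by \eqref{E1} each occurs at least twice. Replacing $q$ by $-q$ turns each statement below into one about nonpositive $z_i$.

\begin{proposition}\label{convex}
Let $z_a\ge z_c\ge0$ with $a\ne c$. Then $w_a\ge w_c$. Moreover, put $\sigma=w_cK(z_c^2)$ and
\begin{equation}\label{theta}
\theta=\frac{(\gamma-1)\sigma z_c}{\gamma Cp_c^\gamma-(\gamma-1)\sigma(1-z_c^2)},\qquad v_c'=w_c\big(1+(\gamma-1)\theta z_c\big).
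\end{equation}
Then $\theta\ge0$, and
\begin{equation}\label{support}
v_i\ge v_c+v_c'(z_i-z_c)\qquad\text{whenever }z_i\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
The function $B_i(z)=\sum_{j\ne i}w_j(1-zz_j)^{1-\gamma}$ is convex on the interval where all the factors $1-zz_j$ are positive. By \eqref{E1} and \eqref{E2}, $B_i'(z_i)=0$ and $B_i(z_i)=Cp_i^\gamma$. The interval contains $z_c$, because $z_c^2\le z_az_c<1$. So $B_i(z_i)\le B_i(z_c)$, which reads
\begin{equation}\label{min}
Cp_i^\gamma+w_i(1-z_iz_c)^{1-\gamma}\le Cp_c^\gamma+w_c(1-z_c^2)^{1-\gamma}.
\end{equation}

Suppose $\rho=p_a/p_c>1$. Since $z_az_c\ge z_c^2$, \eqref{min} with $i=a$ gives
\[
Cp_c^\gamma(\rho^\gamma-1)\le w_a(1-z_az_c)^{1-\gamma}(\rho^{\gamma-1}-1)\le Cp_c^\gamma(\rho^{\gamma-1}-1),
\]
where the last step bounds one term of $B_c(z_c)$ by the whole sum. This is impossible. Hence $p_a\le p_c$ and $w_a\ge w_c$.

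It follows from \eqref{E2} that $\sigma\le w_aK(z_az_c)\le Cp_c^\gamma$. The left side of \eqref{min} is the value at $(p_i,q_i)$ of the convex function $Cp^\gamma+(p-z_cq)^{1-\gamma}$ of two real variables. Its gradient at $(p_c,q_c)$ is a positive multiple of $(1,\beta)$, where
\[
\beta=\frac{(\gamma-1)\sigma z_c}{\gamma Cp_c^\gamma-(\gamma-1)\sigma}\ge0 .
\]
Therefore $p_i(1+\beta z_i)\le p_c(1+\beta z_c)$. For $z_i\ge0$ this gives
\[
v_i\ge w_cz_i\Big(\frac{1+\beta z_i}{1+\beta z_c}\Big)^{\gamma-1}.
\]
The right side is convex in $z_i\ge0$. Since $\theta=\beta/(1+\beta z_c)$, its tangent at $z_c$ is the right side of \eqref{support}.
\end{proof}

In particular, $z_i=z_j$ implies $p_i=p_j$.

Now fix an index $a$ with $z_a$ maximal. Write $K[x,y]=(K(x)-K(y))/(x-y)$, with $K[x,x]=K'(x)$. For $j\ne a$ and $0\le z\le\max_{i\ne a}z_i$ define
\[
L_j(z)=\frac{K[z_az_j,\,zz_j]}{K(z_az)}>0 .
\]

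\begin{proposition}\label{mono}
We have $L_j'\le0$, with strict inequality if $z_j<0$. If $0\le z_c<z_a$, then
\begin{equation}\label{slope}
\frac{v_a-v_c}{z_a-z_c}=\sum_{j\ne a,c}w_jz_j^2L_j(z_c).
\end{equation}
\end{proposition}

\begin{proof}
Since $K$ is convex, $K[x,y]$ increases in each variable. This settles the case $z_j\le0$. With $\rho=(1-y)/(1-x)$ we have
\[
\frac{K[x,y]}{K(y)}=\frac1{1-x}\cdot\frac{\rho^\gamma-1}{\rho-1},
\]
which decreases in $y$ because $\gamma>1$. Hence for $z_j>0$,
\[
\frac{L_j'(z)}{L_j(z)}\le\frac{\gamma z_j}{1-zz_j}-\frac{\gamma z_a}{1-zz_a}\le0 .
\]
Identity \eqref{slope} is the difference of the equations \eqref{E1} for $a$ and $c$, divided by $(z_a-z_c)K(z_az_c)$.
\end{proof}

\subsection{Subdivision into layers}

\begin{proposition}\label{three}
The numbers $z_i$ take at most three values.
\end{proposition}

\begin{proof}
First suppose $z_a>z_c>z_d\ge0$, and compare \eqref{slope} for $c$ and for $d$. For $j\ne a,c,d$ we have $L_j(z_c)\le L_j(z_d)$, strictly when $z_j<0$. For the remaining terms, $w_dz_d^2\le w_cz_c^2$ and
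\[
L_d(z_c)=\frac{K[z_az_d,z_cz_d]}{K(z_az_c)}\le\frac{K[z_az_c,z_cz_d]}{K(z_az_d)}=L_c(z_d).
\]
So $\frac{v_a-v_c}{z_a-z_c}<\frac{v_a-v_d}{z_a-z_d}$. This says that $(z_c,v_c)$ lies strictly above the chord joining $(z_d,v_d)$ and $(z_a,v_a)$, contrary to \eqref{support}. Thus there are at most two nonnegative values, and likewise at most two nonpositive values.

Next put $\mu=\sum v_j$. We claim that if $\mu\ge0$ there is only one positive value. Suppose $0<z_c<z_a$. Using $w_c\le w_a$, Proposition \ref{mono}, and \eqref{E1} for $a$, we get the contradiction
\[
w_a\le\frac{v_a-v_c}{z_a-z_c}<\sum_{j\ne a}w_jz_j^2L_j(0)=\frac1{z_a}\sum_{j\ne a}v_j\big(K(z_az_j)-1\big)=\frac{v_a-\mu}{z_a}\le w_a .
\]
Likewise, if $\mu\le0$ there is only one negative value. In both cases there are at most three values in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Group the points into layers according to the value of $z_i$. For $i\ne j$, $D_{ij}$ depends only on the layers of $i$ and $j$. So each layer is a regular simplex. If $i,i'$ are in the same layer, then $x_i-x_{i'}$ is orthogonal to $x_i+x_{i'}$ and to every other point. Hence the direction spaces of the layers are orthogonal to each other and to all the centroids. With two layers these spaces have total dimension $m$, so the centroids vanish and $X$ is a bipyramid. With three layers the total dimension is $m-1$, so the centroids lie on a line $\mathbb Re$.
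\end{proof}

In the case of three layers we order them by $z$, and speak of the \emph{middle} and \emph{outer} layers. By \eqref{pq}, $\sum_ip_i(x_i\cdot e)(1,z_i)=0$, and not all $x_i\cdot e$ vanish. So the three heights $x_i\cdot e$ are nonzero and alternate in sign. We choose the unit vector $e$ so that the middle layer has positive height.

\section{Configurations near the bipyramid distribution}\label{bip}

\begin{proposition}\label{stable}
If $k\ge l\ge2$ and $\Gamma(k,l)>1$, then $B_{k,l}$ is a strict local maximum up to rotations.
\end{proposition}

\begin{proof}
We first note that $\Gamma(l,k)>1$ as well. For $l\ge3$, use $(1-1/j)^b\ge1-b/(j-1)$. The first two factors of $\Gamma(l,k)$ then have product at least $1+\frac{b(1-b)}{(l-1)(l-2)}$, and the third is at least $1$ because $l\le k$.

Let $\mathcal I,\mathcal J$ be the layers, of sizes $k,l$, and put $\kappa_j=j/(j-1)$. The matrix $\Omega$ equals $\kappa_k^{-b}$ on $\mathcal I\times\mathcal I$, $\kappa_l^{-b}$ on $\mathcal J\times\mathcal J$, and $1$ elsewhere. So $\Omega X=0$. The matrix $G$ acts as $\kappa_k$ on vectors of sum zero supported in $\mathcal I$, and as $\kappa_l$ on those supported in $\mathcal J$.

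An admissible $\delta$ has sum zero on each block. Let $\alpha_i$ be the sum of row $i$ over the layer of $i$, and $\beta_i$ its sum over the other layer. As in \cite{DM},
\[
\sum_{i\in\mathcal I}\alpha_i^2\le(k-2)\sum_{\substack{i<j\\ i,j\in\mathcal I}}\delta_{ij}^2,\qquad
\frac1l\sum_{i\in\mathcal I}\beta_i^2+\frac1k\sum_{j\in\mathcal J}\beta_j^2\le\sum_{\mathcal I\times\mathcal J}\delta_{ij}^2 .
\]
These follow from the Cauchy--Schwarz inequality, on pairing $\delta_{ij}$ with $\alpha_i+\alpha_j$ and with $\beta_i/l+\beta_j/k$. By \eqref{Q}, $Q$ is at least
\[
\frac1{\kappa_k}\sum_{i\in\mathcal I}\Big[\kappa_k^{-b}\Big(1+\frac b{k-2}\Big)\alpha_i^2+2\alpha_i\beta_i+\Big(\kappa_l^{-b}+\frac{b\kappa_k}l\Big)\beta_i^2\Big]
\]
plus the analogous sum over $\mathcal J$. In a layer of size $2$ we have $\alpha_i=0$, and the terms containing $\alpha_i$ are omitted. The forms in brackets are positive definite because $\Gamma(k,l)>1$ and $\Gamma(l,k)>1$. So $Q>0$ unless all $\alpha_i,\beta_i$ vanish. In that case the trace in \eqref{Q} vanishes, and again $Q>0$ for $\delta\ne0$.
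\end{proof}

\begin{proposition}\label{five}
For $\lambda=1$ and $k\ge l\ge2$, we have $\Gamma(k,l)>1$ if and only if $k\le5l-2$.
\end{proposition}

\begin{proof}
We may assume $k\ge3$. With $b=\frac12$, the condition $\Gamma(k,l)>1$ becomes
\begin{equation}\label{crit}
\frac1{(l+\sqrt{l^2-l}\,)^2}-\frac1{l(k-1)}<2(1-\sqrt{1-u}\,),\qquad u=\frac{5k-9}{(k-1)(2k-3)^2}.
\end{equation}
The left side increases with $k$ and $u$ decreases, so it suffices to consider $k=5l-2$ and $k=5l-1$. The right side lies between $u$ and $u/(1-u)$. From $l-\frac58\le\sqrt{l^2-l}\le l-\frac12$ we get
\[
\tfrac14l(16l-9)\le(l+\sqrt{l^2-l}\,)^2\le2l(2l-1).
\]
For $k=5l-2$, the left side of \eqref{crit} is therefore at most
\[
\frac{4l-3}{l(16l-9)(5l-3)}<\frac1{4l(5l-3)}<\frac{25l-19}{(5l-3)(10l-7)^2}=u,
\]
and \eqref{crit} holds. For $k=5l-1$, the left side is at least $h=\frac1{2(2l-1)(5l-2)}$, while $u=h\big(1-\frac3{25(2l-1)}\big)$. Since $u<h<\frac3{25(2l-1)}$, we have $u/(1-u)<h$, and \eqref{crit} fails.
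\end{proof}

\section{Configurations near the pyramid distribution}\label{pyr}

\subsection{Pyramid distribution}

Let $k,l\ge2$ with $k+l=m+1$. A \emph{pyramid} is a three-layer distribution consisting of the point $e$, a layer of $k$ points at height $-s/k$, and a layer of $l$ points at height $-t/l$, where $|s|<k$ and $|t|<l$. The choice $(s,t)=(1,0)$ gives $B_{k+1,l}$. On this family
\[
F_s=f_k(s)-\frac t\rho,\qquad F_t=f_l(t)-\frac s\rho,
\]
where
\[
u=\frac{st}{kl},\qquad \rho=(1-u)^b,\qquad f_k(s)=\Big(1+\frac sk\Big)^{-b}\bigg(1-s\Big(\frac{k-1}{k-s}\Big)^b\bigg).
\]
We have $0<f_k(s)<1$ for $0<s<1$, and $f_k(s)\le0$ for $s\ge1$. For $0<s<1$ put $R=\big(1+\frac{1-s}{k-1}\big)^b$ and
\[
\Phi_k(s)=\frac{(1-s)(1-f_k(s))}{s\,f_k(s)}=\frac{1+R\,\dfrac{(1+s/k)^b-1}{s}}{1+\dfrac{R-1}{1-s}} .
\]
Since $x^b$ is concave, the last numerator has negative derivative and the last denominator has positive derivative. Hence $\Phi_k'<0$, or equivalently
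\begin{equation}\label{fprime}
-f_k'(s)<\frac{f_k(s)(1-f_k(s))}{s(1-s)}\qquad(0<s<1).
\end{equation}
The limits at the endpoints are $\Phi_k(0)=(1-\frac1k)^b+\frac bk$ and $\Phi_k(1)=(1+\frac1k)^b/(1+\frac b{k-1})$. Thus
\begin{equation}\label{GP}
\Gamma(k+1,l)=\frac{\Phi_l(0)+b/(kl)}{\Phi_k(1)} .
\end{equation}

\subsection{Configurations excluded within the pyramid family}

\begin{proposition}\label{saddle}
A spanning stationary three-layer distribution whose middle layer is a single point is not a local maximum.
\end{proposition}

\begin{proof}
The middle point is $e$, and the outer layers have negative heights. If an outer layer were a single point, it would be $-e$. Then $F$ would be an even, strictly concave function of the height of the third layer, so that height would be $0$, a contradiction.

So $X$ is a pyramid with $s,t>0$. Since $f_k(s)=t/\rho>0$ and $f_l(t)=s/\rho>0$, we have $s,t<1$. Put $\varepsilon=bu/(1-u)$, $S=s(1-s)$ and $T=t(1-t)$. Then $-\rho F_{st}=1+\varepsilon$, and by \eqref{fprime},
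\[
-\rho F_{ss}=-\rho f_k'(s)+\frac{\varepsilon t}s<\frac tS\Big(1-\frac t\rho+\varepsilon(1-s)\Big)\le(1+\varepsilon)\frac TS .
\]
The last step holds because $t(1/\rho-1)\ge tbu=\varepsilon(t-tu)\ge\varepsilon(t-s)$. By symmetry, $-\rho F_{tt}<(1+\varepsilon)S/T$. Hence
\[
S^2F_{ss}-2STF_{st}+T^2F_{tt}>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{unstable}
If $k,l\ge2$ and $\Gamma(k+1,l)\le1$, then $B_{k+1,l}$ is not a local maximum.
\end{proposition}

\begin{proof}
At $(s,t)=(1,0)$ we have $F_s=0$, $F_{ss}<0$ and $F_{st}=-1$. So $F_s=0$ defines a smooth curve $s=s(t)$ with $s(0)=1$ and $s<1$ for small $t>0$. On this curve $t=\rho f_k(s)<f_k(s)$, whence
\[
\frac{(1-s)(1-t)}{st}>\Phi_k(s)>\Phi_k(1).
\]
Also $1-\rho\le bu/(1-u)$ and $u\le t$. Using \eqref{GP} we obtain
\begin{align*}
\frac{1-t}t\Big(\frac\rho s-\frac1{f_l(t)}\Big)
&=\frac{(1-s)(1-t)}{st}-\Phi_l(t)-\frac{(1-t)(1-\rho)}{st}\\
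&>\Phi_k(1)-\Phi_l(0)-\frac b{kl}\ge0 .
\end{align*}
Thus $F_t>0$ on the curve for small $t>0$, and $F$ increases strictly along it.
\end{proof}

\section{Other distributions}\label{other}

\begin{proposition}\label{split}
A spanning stationary three-layer distribution whose middle layer has at least two points is not a local maximum.
\end{proposition}

\begin{proof}
Let $c,d$ be two indices in the middle layer. Choose the sign of $q$ so that $z:=z_c\ge0$, and let $z_a$ be maximal. We use the notation of Propositions \ref{convex} and \ref{mono}. Put
\[
M=\sum_{j\ne c,d}w_jz_j^2K'(zz_j),\qquad \varepsilon=M-K(z^2)v_c' .
\]
We first show that $\varepsilon>0$. For $j\ne a$, differentiate the identity
\[
K(zz_j)=K(z_az_j)-(z_a-z)z_jK(z_az)L_j(z)
\]
with respect to $z$, and multiply by $v_j$. Since $L_j'\le0$,
\[
w_jz_j^2K'(zz_j)\ge w_jz_j^2L_j(z)\big(K(z_az)-(z_a-z)z_aK'(z_az)\big),
\]
strictly if $z_j<0$. Sum over $j\ne a,c$ using \eqref{slope}, then add the term $j=a$ and remove the term $j=d$. With \eqref{support} this gives
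\[
M>K(z_az)\frac{v_a-v_c}{z_a-z}+v_c\big(z_aK'(z_az)-zK'(z^2)\big)\ge K(z^2)v_c' .
\]

We now separate the two points. Write $\xi_j=(p_j,q_j)$ and $\langle(x,y),(x',y')\rangle=xx'-yy'$, so that $\Omega_{ij}=\langle\xi_i,\xi_j\rangle$. Put $\tau=p_c(-\theta,1-\theta z)$ and $\kappa=D_{cd}=\sigma p_c^{-\gamma-1}$. Define $\eta\in\mathbb R^n$ by $\eta_c=\eta_d=0$ and
\[
\eta_j=-\gamma D_{cj}^{1+b}\langle\tau,\xi_j\rangle=(p_cp_j)^{-\gamma}\big(\gamma\theta K(zz_j)+z_jK'(zz_j)\big)\qquad(j\ne c,d).
\]
Let $\zeta$ have entries $1$ at $c$, $-1$ at $d$ and $0$ elsewhere. Then $G\zeta=\kappa\zeta$ and $\Omega\zeta=0$. So $\delta=\zeta\eta^T+\eta\zeta^T$ is admissible. With $Z=\sum\eta_j\xi_j$, formula \eqref{Q} gives
\begin{equation}\label{QZ}
\frac Q2=b\sum_{j\ne c,d}D_{cj}^{-b-1}\eta_j^2+\frac{\langle Z,Z\rangle}\kappa=\frac{\langle Z,Z-\kappa\tau\rangle}{\kappa}.
\end{equation}

It remains to compute $Z$. By \eqref{E1}, \eqref{E2} and $(1-x)K'(x)=\gamma K(x)$, the sums over $j\ne c,d$ satisfy
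\[
\sum v_jK(zz_j)=-z\sigma,\quad \sum w_jK(zz_j)=Cp_c^\gamma-\sigma,\quad \sum v_jK'(zz_j)=zM-\gamma z\sigma .
\]
By \eqref{theta}, $\gamma\theta Cp_c^\gamma=(\gamma-1)\sigma\big(z+\theta(1-z^2)\big)$ and $M=\varepsilon+\sigma\big(1+(\gamma-1)\theta z\big)$. Hence
\begin{align*}
p_c^\gamma Z&=\big(\gamma\theta(Cp_c^\gamma-\sigma)+zM-\gamma z\sigma,\ M-\gamma\theta z\sigma\big)\\
&=\sigma(-\theta,1-\theta z)+\varepsilon(z,1).
\end{align*}
That is, $Z=\kappa\tau+\varepsilon p_c^{-\gamma}(z,1)$. Since $\langle\tau,(z,1)\rangle=-p_c$, \eqref{QZ} becomes
\[
\frac Q2=-\varepsilon w_c-\frac{\varepsilon^2(1-z^2)}{\kappa p_c^{2\gamma}}<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
By part (a) and Propositions \ref{span}, \ref{saddle} and \ref{split}, every local maximum is a bipyramid. Propositions \ref{stable}, \ref{five} and \ref{unstable} now give (b).

For (c), write \eqref{value} as $2^{-b}(n^2-g(k)-g(l))$, where $g(k)=k^2\big(1-(1-1/k)^b\big)$. The binomial series gives $g(k)=\sum_{j\ge1}c_jk^{2-j}$ with all $c_j>0$. So $g$ is strictly convex, and $g(k)+g(l)$ is least exactly when $|k-l|\le1$. A global maximum exists by compactness and is a bipyramid by (b).
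\end{proof}

\section{Distributions of $2m$ points}\label{more}

We now prove Theorem \ref{planes}. Only the notation of \S2.1 is retained.

\subsection{Construction}

Let $A$ be the $m\times m$ incidence matrix of a projective plane of order $q$, and let $J$ be the all-ones matrix. Put $\tau=q^{-1/2}$ and $P=\tau\big(A-\frac{q+1}mJ\big)$. Then $PP^T=P^TP=I-J/m$. For $1\le h\le2$ put $c=(m-h)/(m-1)\le1$ and
\[
G=c\begin{pmatrix}I-J/m&-P\\-P^T&I-J/m\end{pmatrix}+\frac hm\begin{pmatrix}J&-J\\-J&J\end{pmatrix}.
\]
For $f\perp\mathbf1$, the vectors $(f,-P^Tf)$ and $(f,P^Tf)$ have eigenvalues $2c$ and $0$. The vectors $(\mathbf1,-\mathbf1)$ and $(\mathbf1,\mathbf1)$ have eigenvalues $2h$ and $0$. The diagonal entries are $1$. So $G$ is the Gram matrix of a spanning configuration $X$ of $2m$ unit vectors in $\mathbb R^m$, indexed by the points and lines of the plane.

There are three inner products. Two points, or two lines, give $t_0$; an incident pair gives $t_1$; a non-incident pair gives $t_2$. For large $q$,
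\[
0\le t_0=\frac{h-c}m=O(\tau^4),\quad 0<t_2=\frac{c\tau(q+1)-h}m=O(\tau^3),\quad t_1=t_2-c\tau=-\tau+O(\tau^3).
\]
Let $\Omega$ have off-diagonal entries $\omega_i=(1-t_i)^{-b}$ and diagonal entries $\omega_0+\sqrt q(\omega_1-\omega_2)$. It annihilates the vectors $(f,-P^Tf)$. Its eigenvalue on $(\mathbf1,-\mathbf1)$ is
\[
\sqrt q(\omega_1-\omega_2)+m\omega_0-(q+1)\omega_1-q^2\omega_2=b\Big(2h-2-\frac{b+1}2\Big)+O(\tau),
\]
by Taylor's formula and $(q+1)t_1+q^2t_2=-h$. For large $q$ this changes sign on $1\le h\le 2$, and we choose $h$ to make it vanish. Then $\Omega G=0$, so $X$ is stationary and $\Omega$ is the matrix of \S2.1.

\subsection{Verification of the Hessian}

The eigenvalue of $\Omega$ on $(\mathbf1,\mathbf1)$ is positive. On the vectors $(f,P^Tf)$ it is $-2bc(1-\alpha)$, where
\[
\alpha=1-\frac{\omega_2-\omega_1}{b(t_2-t_1)}=\frac{b+1}2\,\tau\Big(1-\frac{b+2}3\tau+O(\tau^2)\Big).
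\]
Also put
\[
\eta=1-(1-t_1)^{-b-1}=(b+1)\,\tau\Big(1-\frac{b+2}2\tau+O(\tau^2)\Big).
\]
We use the Frobenius norm. For a symmetric matrix $E$ write $E_1=\Pi E(I-\Pi)+(I-\Pi)E\Pi$ and $E_2=(I-\Pi)E(I-\Pi)$.

Let $\delta\ne0$ be admissible, so that $\delta=\delta_1+\delta_2$. Let $E=\left(\begin{smallmatrix}0&H\\H^T&0\end{smallmatrix}\right)$ agree with $\delta$ on incident pairs and vanish elsewhere. Since $t_0,t_2\ge0$ and the nonzero eigenvalues of $G$ are at least $2c$, \eqref{Q} gives
\begin{equation}\label{QW}
\frac{2Q}b\ge\|\delta\|^2-\eta\|E\|^2-(1-\alpha)\|\delta_1\|^2=W-\eta\|E\|^2,
\end{equation}
where $W=\alpha\|\delta_1\|^2+\|\delta_2\|^2>0$. We may assume $E\ne0$.

We have $2\Pi-I=\left(\begin{smallmatrix}0&U\\U^T&0\end{smallmatrix}\right)$, where $U=P+J/m=\tau(A-\theta J)$ and $\theta=1/(q+1+\sqrt q)$. With $\varepsilon=\tr(UH^TUH^T)/\|H\|^2$, it follows that
\[
\|E_1\|^2=\frac{1-\varepsilon}2\|E\|^2,\qquad\|E_2\|^2=\frac{1+\varepsilon}4\|E\|^2 .
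\]
Put $r=H\mathbf1$ and $s=H^T\mathbf1$. Two distinct points cannot both lie on two distinct lines, so $\tr(AH^TAH^T)=|r|^2+|s|^2-\|H\|^2$. Since $\theta A$ has operator norm $\theta(q+1)<1$,
\[
q\tr(UH^TUH^T)=|r|^2+|s|^2-\|H\|^2-2\theta r^TAs+\theta^2(\mathbf1^TH\mathbf1)^2\ge-\|H\|^2 .
\]
Thus $\varepsilon\ge-\tau^2$. Now $\|E\|^2=\tr(E\delta)\le\|E_1\|\|\delta_1\|+\|E_2\|\|\delta_2\|$, and the Cauchy--Schwarz inequality gives
\[
\|E\|^2\le\Big(\frac{1-\varepsilon}{2\alpha}+\frac{1+\varepsilon}4\Big)W\le\Big(\frac{1+\tau^2}{2\alpha}+\frac14\Big)W .
\]
Finally,
\[
\eta\Big(\frac{1+\tau^2}{2\alpha}+\frac14\Big)=1-\frac{b+2}6\tau+\frac{b+1}4\tau+O(\tau^2)=1-\frac\lambda{24}\tau+O(\tau^2),
\]
which is less than $1$ for large $q$. By \eqref{QW}, $Q>0$. Since $t_2>0$, this proves Theorem \ref{planes}.

\section{Conclusion}

For $n=m+2\ge5$ points, the distance sum has exactly
\[
\Big\lfloor\frac n2\Big\rfloor-\Big\lceil\frac{n+2}6\Big\rceil+1
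\]
local maxima up to congruence. All are bipyramids, and the most balanced one is the global maximum. The first bipyramid that is not a local maximum is $B_{9,2}$ in $\mathbb R^9$.

By Theorem \ref{planes}, a description of the local maxima by orthogonal simplices cannot hold for all $n\le2m$. We have not determined the local maxima for $m+3\le n<2m$. Negative exponents are also left open, since Proposition \ref{mono} uses $\gamma\ge1$.

\begin{thebibliography}{99}
\bibitem{Bal} B. Ballinger, G. Blekherman, H. Cohn, N. Giansiracusa, E. Kelly, A. Sch\"urmann, Experimental study of energy-minimizing point configurations on spheres, \emph{Experiment. Math.} 18 (2009), 257--283.
\bibitem{BBS} A. Barg, P. Boyvalenkov, M. Stoyanova, Bounds for the sum of distances of spherical sets of small size, arXiv:2105.03511.
\bibitem{BH} J. Berman, K. Hanes, Optimizing the arrangement of points on the unit sphere, \emph{Math. Comp.} 31 (1977), 1006--1008.
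\bibitem{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.
\bibitem{DLT} P. D. Dragnev, D. A. Legg, D. W. Townsend, Discrete logarithmic energy on the sphere, \emph{Pacific J. Math.} 207 (2002), 345--358.
\bibitem{DM} P. D. Dragnev, O. R. Musin, Log-optimal $(d+2)$-configurations in $d$-dimensions, arXiv:1909.09909.
\bibitem{FT} L. Fejes T\'oth, On the sum of distances determined by a pointset, \emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 397--401.
\bibitem{HS} X. Hou, J. Shao, Spherical distribution of 5 points with maximal distance sum, \emph{Discrete Comput. Geom.} 46 (2011), 156--174.
\bibitem{KLT} L. Kryvonos, L. Liehr, M. A. Taylor, Energy minimization for eight points on the sphere, arXiv:2609.22077.
\bibitem{Sch} R. E. Schwartz, Five point energy minimization: a synopsis, \emph{Constr. Approx.} 51 (2020), 537--564.
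\end{thebibliography}

\end{document}
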